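\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{lemma}{\indent Lemma}[section]
\newtheorem{proposition}{\indent Proposition}[section]
\newtheorem{definition}{\indent Definition}[section]
\newtheorem{remark}{\indent Remark}[section]
\newcommand{\grid}{\operatorname{grid}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}{{\it\bfseries Proof. }}
\newcommand{\eop}{\hfill$\Box$\medskip}
\begin{document}

\title{\bf Finite-time blow-up in a three-dimensional chemotaxis-Stokes model with linear diffusion and bounded tensor-valued sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper deals with the chemotaxis-Stokes model with oxygen consumption
\begin{align*}\left\{\begin{aligned}
&n_t+u\cdot\nabla n=\Delta n^m-\nabla\cdot(nS\nabla c),\\
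&c_t+u\cdot\nabla c-\Delta c=-cn,\\
&u_t+\nabla\pi=\Delta u+n\nabla\varphi,\qquad {\rm div}\,u=0,
\end{aligned}\right.\end{align*}
in a bounded domain $\Omega\subset\mathbb R^3$, under zero-flux and no-slip boundary conditions. Slow diffusion $m>1$ is known to prevent blow-up, also for tensor-valued sensitivities. We show that a bound on the sensitivity does not prevent it at the endpoint $m=1$. For every smooth domain and every smooth potential $\varphi$, we construct a smooth bounded matrix $S=S(x,t,n)$ and smooth initial data for which the cell density blows up in finite time. The velocity stays bounded, and the oxygen concentration stays bounded away from zero.
\end{abstract}

\section{Introduction}

We are concerned with the problem
\begin{align}\label{1-1}\left\{\begin{aligned}
&n_t+u\cdot\nabla n=\Delta n^m-\nabla\cdot(nS\nabla c),&&x\in\Omega,\ t>0,\\
&c_t+u\cdot\nabla c-\Delta c=-cn,&&x\in\Omega,\ t>0,\\
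&u_t+\nabla\pi=\Delta u+n\nabla\varphi,\quad {\rm div}\,u=0,&&x\in\Omega,\ t>0,\\
&(\nabla n^m-nS\nabla c)\cdot\nu=\partial_\nu c=0,\quad u=0,&&x\in\partial\Omega,\ t>0,\\
&(n,c,u)(x,0)=(n_0,c_0,u_0),&&x\in\Omega,
\end{aligned}\right.\end{align}
with $\Omega\subset\mathbb R^3$ and $m\ge1$. Here $n$ is the density of bacteria, $c$ is the concentration of the oxygen they consume, $u$ and $\pi$ are the velocity and pressure of the fluid, and $\varphi$ is the gravitational potential. The model goes back to Tuval et al.\ \cite{TC}. The sensitivity $S$ is allowed to be a matrix, since cells need not swim parallel to the gradient \cite{XO}.

Which exponents $m\ge1$ exclude blow-up in three dimensions has been a central question for \eqref{1-1}. After \cite{DLM,TW}, Winkler obtained bounded solutions for $m>\frac76$ \cite{W1}, and for $m>\frac98$ when $S$ is scalar \cite{W2}, and he asked for the optimal condition. Jin \cite{J} reached every $m>1$ for constant scalar $S$. Independently, Winkler \cite{W3} treated arbitrarily weak diffusion enhancement in convex domains, for smooth matrices $S(x,n,c)$ subject only to a bound on their size.

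For $m=1$ and constant scalar $S$, Shi, Wang and Yang recently proved global regularity in $\mathbb R^3$ \cite{S1} and, without fluid, in bounded domains \cite{S2}. They use an entropy inequality which general matrices do not provide. For bounded matrices, the fluid-free problem has global generalized solutions \cite{W4}, and it has global classical solutions under a smallness condition or when $S$ decays algebraically in $n$ \cite{Z}. Regularity beyond these cases is described as widely open in the survey \cite{LW}. The blow-up results for consumption models in \cite{WW,KA} concern an elliptic signal equation, with signal supplied through the boundary.

We show that blow-up occurs for $m=1$. The obstacle is the following. A bounded sensitivity can move cells effectively at length scale $s$ only where $|\nabla c|\gtrsim1/s$. Producing such a gradient uses up a fixed amount of the local oxygen concentration, so a collapse through infinitely many scales at one place runs out of oxygen. The cells must therefore leave the depleted zones behind, by unbounded multiples of the diffusion length, although a moving cluster loses a fixed fraction of its mass in each diffusion time.

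Our proof has two parts. First we construct a discrete transport scheme in which every loss is collected at the next coarser scale and used again, while finer scales always work in places not yet depleted (Section 3). Then we turn any such scheme into a smooth solution (Section 4). Choosing the solution first and the coefficients afterwards is customary for counterexamples in parabolic regularity, see \cite{M}. Building a singularity like a machine follows Tao \cite{T}. The hierarchy of repairs is in the spirit of G\'acs \cite{G}, and the wiring in Lemma \ref{lanes} is in the spirit of Kolmogorov and Barzdin \cite{KB}.

Assumptions:
\begin{equation*}
\left\{\begin{aligned}
&\Omega\subset\mathbb R^3\ \text{is a bounded domain with smooth boundary},\quad x_0\in\Omega,\\
&\varphi\in C^\infty(\overline\Omega),\quad c_0\ \text{is a positive constant},\quad u_0=0.
\end{aligned}\right.\tag{H}
\end{equation*}

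\begin{theorem}\label{thm}
Assume {\rm(H)} and $m=1$. There exist $T\in(0,1)$, a positive $n_0\in C^\infty(\overline\Omega)$, and a bounded
$$S=S(x,t,n)\in C^\infty\big(\overline\Omega\times[0,\infty)\times[0,\infty);\mathbb R^{3\times3}\big)$$
vanishing near $\partial\Omega$, such that \eqref{1-1} has a classical solution on $[0,T)$ with
$$\frac{c_0}2\le c\le c_0,\qquad |u|\le1,\qquad \limsup_{t\nearrow T}\|n(\cdot,t)\|_{L^\infty}=\infty .$$
The only blow-up point is $x_0$, and $\|n_0\|_{L^\infty}$ can be taken arbitrarily small.
\end{theorem}

\begin{remark}\rm
Thus boundedness results like \cite{W3} cannot be extended to $m=1$ on the basis of the size of $S$ alone, and the regularity found in \cite{S1,S2} depends on the structure of the sensitivity. Constant $\varphi$ gives $u=0$, so the fluid-free system is included. Our $S$ is large, is adapted to the solution, and depends explicitly on $t$. We do not decide whether blow-up is possible in three dimensions for time-independent $S(x,n,c)$.
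\end{remark}

\section{Preliminaries}

{\bf Notations:} We write $z=(x,t)$ and $|z-z'|=|x-x'|+|t-t'|^{1/2}$. The heat kernel of $\mathbb R^3$ is $G_t$.

We use three standard facts, see \cite[Section III.3]{Ga}, \cite[Lemma 2.2]{S2} and \cite{So}.

\begin{lemma}\label{bog}
Let $O\subset\mathbb R^3$ be open, bounded and connected, and let $K\subset O$ be compact. There is a linear map $\mathcal B$ from smooth functions of mean zero supported in $K$ to smooth fields supported in a fixed compact subset of $O$, such that $\nabla\cdot\mathcal Bg=g$ and $\|\mathcal Bg\|_{C^l}\le C_l\|g\|_{C^l}$ for all $l\ge0$.
\end{lemma}

\begin{lemma}\label{neu}
The Neumann heat kernel of $\Omega$ is symmetric and satisfies $G^\Omega_t(x,y)+\sqrt t\,|\nabla_xG^\Omega_t(x,y)|\le CG_{Ct}(x-y)$ for $0<t\le1$.
\end{lemma}

\begin{lemma}\label{sto}
Consider the nonstationary Stokes system with force $g$ and zero initial data, for $t\le1$. In $\mathbb R^3$, the velocity is the space-time convolution of $g$ with a kernel $\Gamma$ satisfying $|\nabla^l\Gamma(z)|\le C_l|z|^{-3-l}$, and the pressure is $\Delta^{-1}\nabla\cdot g$. In $\Omega$, with the no-slip condition, $\|u\|_{L^\infty}\le C\|g\|_{L^\infty}$.
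\end{lemma}

We next introduce the discrete model. A \emph{slot} of scale $s$ is an interval $[t,t+s^2]$. A \emph{node} $B$ consists of a point $x_B\in\mathbb R^3$ and a slot $[t_B,t_B+s_B^2]$; we put $z_B=(x_B,t_B)$. A \emph{packet} is a positive mass sent by one node and received by at most one node in a later slot. In Section 4, packets will diffuse freely, and a node will use chemotaxis to gather what it receives.

\begin{definition}\label{scheme}\rm
A \emph{scheme} on $[0,T)$ with constant $L$ is a family of nodes and packets with the following properties.
\begin{itemize}
\item[(S1)] The slots lie in $[0,T)$, the first one starts at $0$, and any two are equal or disjoint. Only finitely many nodes and packets occur before any $T'<T$. As $t_B\to T$, $s_B\to0$ and $x_B$ converges.
\item[(S2)] If $B'$ receives a packet from $B$, then $s_B+s_{B'}+|z_B-z_{B'}|\le L\min\{s_B,s_{B'}\}$. If a packet from $B$ is never received, then $T-t_B\le L^2s_B^2$.
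\item[(S3)] Each node sends a total mass $m_B\le Ls_B$. Outside the first slot, this is exactly the mass it receives. Infinitely many nodes are \emph{active}, meaning $m_B\ge s_B/L$.
\item[(S4)] One packet of $B$, its \emph{waste}, has mass at least $\min\{m_B,s_B/L\}$. Its receiver, if any, has scale at least $2s_B$.
\item[(S5)] For all $z=(x,t)$,
$$V(z):=\sum_{t_B\le t}\Big(\frac{s_B}{s_B+|z-z_B|}\Big)^3\le L .$$
\end{itemize}
\end{definition}

The waste accounts for the Gaussian tail that a node cannot gather, and (S5) limits the consumption of oxygen. The constant $L$ is unchanged under translation and under the scaling $(x,t,\text{mass})\mapsto(s_0x,s_0^2t,s_0\,\text{mass})$.

\section{Construction of a Scheme and Uniform Potential Estimates}

Fix $A=2000$, $D=4000$ and a large multiple $b$ of $40$. Put
$$\lambda=b^{-D},\quad p=\lambda^{-3/2},\quad q=b/\lambda,\quad R=q^3,\quad I=C_0p,\quad M=4I\lambda^{-2},$$
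where $C_0$ is an absolute integer specified below. After $b$ we choose, in this order, a small $\varepsilon>0$, a large integer $J_1$ and a large integer $j_0$. Let $J_i=4^{i-1}J_1$. The sign $\approx$ means comparability with absolute constants, independent of $b$. Constants $C_b$ depend only on $b$, while $C$ may depend on all these parameters.

In this section a \emph{cube} is a set $b^l(y+[0,1)^3)$ with $l\in\mathbb Z$ and \emph{index} $y\in\mathbb Z^3$. Its \emph{digit} is $y \bmod b$. A \emph{cell of level} $k$ is a cube of side $\lambda^k$. Connectedness of families of cubes refers to contact along faces. For $Y\subset\mathbb Z$, let $\grid(Y)$ be the set of integer triples with at least two entries in $Y$.

Every node will sit at the centre of a cell of side $s_B$, and will waste exactly $\min\{m_B,\varepsilon s_B/4\}$. Nodes without mass are omitted. Mass \emph{lies} in a cell if a node of that cell has sent it and its receiver has not yet been chosen. Unless it is waste, it may be divided into several packets.

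\subsection*{Corridors and transfers}

We first reserve space for fast transport. A \emph{hole} is a cube with digit $(\frac{3b}8,\frac{3b}8,\frac{3b}8)$. For $k\in\mathbb Z$, $1\le\iota\le I$ and $i\ge1$, let
$$o=\frac b2+b^i+\sum_{l\ge0}\iota_lb^{i+1+l},$$
where $\iota_l$ are the binary digits of $\iota$. The \emph{corridor} of type $(k,\iota)$ and stage $i$ consists of the cubes of side $R^{J_i}\lambda^k$ with index in $\grid(o+\{-10,\dots,10\}+R^{J_i}\mathbb Z)$. Those with index in $\grid(o+R^{J_i}\mathbb Z)$ form its \emph{axis}. It has level $k$, width $R^{J_i}\lambda^k$ and period $R^{2J_i}\lambda^k$. The offsets of two different corridors of equal width are congruent modulo $b$, but not modulo the smaller of their numbers $R^{J_i}$. Hence these corridors are at least $b-21$ widths apart.

A subcube $Q'$ of $Q$ is \emph{$k$-free} in $Q$ if no cube $Q''$ with $Q'\subset Q''\subsetneq Q$ is a hole or a cube of a corridor of level at most $k$. It is \emph{plain} in $Q$ if the digit of every such $Q''$ has two entries at most $b/4$. Plain cubes are $k$-free for every $k$.

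\begin{lemma}\label{free}
{\rm(i)} In a connected family of equal cubes, the $k$-free subcubes of a given side form a connected family. This remains true if some corridors are disregarded.

{\rm(ii)} For $k'\in\{k,k+1\}$, let $\theta$ be the proportion of $k'$-free cells among the cells of level $k$ in a cube $Q$ of side $\ell\lambda^k$. Then $\theta\ge\ell^{-1/10}$. Moreover, $\theta$ changes by at most an absolute factor if $Q$ is replaced by any cube whose side differs by a factor at most $b$, or if $k$ or $k'$ is changed by one.
\end{lemma}

\pf Among the $b^3$ children of a free cube, the non-free ones are the hole and at most three central bars of width $21$. The others are connected, and include the three edges through the lowest corner, which continue into the neighbouring cubes. They are more than half of all children. Iterating gives (i) and the lower bound in (ii).

Let $\bar\theta(l)$ be the proportion obtained in a cube of side $b^l$ when corridors of period larger than $b^l$ are disregarded. It does not depend on the cube, and $\theta\le\bar\theta(l)\le\bar\theta(l-1)$. At least half of the children are free and have no digit entry $0$ or $1$. A corridor of width less than $b^{l-1}$ and period larger than $b^{l-1}$ misses these children. Hence $\theta\ge\frac12\bar\theta(l-1)$, which settles the dependence on $Q$.

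Raising $k$ with $k'$ fixed only removes $D$ generations of holes. To raise $k'$, take $k=0$. A corridor of level $1$ and period $P\le b^l$ occupies at most $1323P^2$ cells in each cube of side $P$. Such a cube contains either none or at least $P^{2.9}$ of the cells counted by $\bar\theta(l)$. Summing over $\iota$ and $i$, we lose less than half of them if $J_1$ is large. \eop

Let $s=\lambda^k$ and $k'\in\{k,k+1\}$. A \emph{region} is a connected family $U$ of cubes of one side $\ell s$, containing at most $\ell^{20}$ cells of level $k$. Its \emph{free cells} are those which are $k'$-free in the cubes of $U$; their number is $\#U$. A \emph{demand} assigns masses to ordered pairs of free cells, with both marginals at most $Ms$. A \emph{transfer} is a finite family of nodes and packets. It starts with \emph{source nodes} in the free cells, which receive the first marginal, and ends with \emph{target nodes} in the free cells. What the target nodes send, apart from waste, is \emph{delivered}. All other mass left without a receiver is \emph{dust}.

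\begin{proposition}\label{transfer}
There are $C,\gamma>0$ such that, for every region, demand and $1\le\iota\le I$, there is a transfer, said to be of type $(k,\iota)$, with the following properties.
\begin{itemize}
\item[\rm(T1)] No cell gets a delivery larger than demanded. The dust has total mass at most $\varepsilon s\,\#U$. It lies in cells of level $k$, at most $2s$ in each.
\item[\rm(T2)] The cell of each node has level at least $k$, and is $k'$-free in a cube of $U$ when the corridors of type $(k,\iota)$ are disregarded.
\item[\rm(T3)] The transfer fits in a time window of length $Cs^2$. After rescaling, its slots belong to one fixed disjoint family, in which each slot is preceded by an empty interval of the same length. There is at most one node per cell and slot. Each node conserves mass, $m_B\le Ms_B$, and the received packets satisfy {\rm(S2)} and {\rm(S4)} with $L=C$.
\item[\rm(T4)] If $t_B\le t_{B'}$ and $\sigma:=s_B+(t_{B'}-t_B)^{1/2}\ge Cs_{B'}$, then
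$$|x_B-x_{B'}|\ge C^{-1}\sigma\,(\sigma/s_{B'})^\gamma .$$
\end{itemize}
\end{proposition}

The point is that $C$ does not depend on $\ell$. On a set of bounded diameter, measured in cells, the source nodes can simply send packets to the target nodes. We call this a \emph{direct transfer}. It leaves at most $\varepsilon s/2$ dust per cell, and proves the proposition for $\ell<R^{2J_1}$.

For larger $\ell$ we use induction on $\ell$ and rescale to $k=0$. The plan is to route the demand through the corridors of type $(0,\iota)$ and to divide it into $p$ portions. These travel one after another on separate lanes, at the finer scale $\lambda$, and the division is repeated there. Since $p\lambda^2<1$, there is enough time. Since $p\lambda>1$, the portions eventually become smaller than the mass of one node.

\subsection*{Tracks and lanes}

Put $W_r=R^{-r}$ for $r\le0$ and $W_r=q^{-r}$ for $r\ge0$. A \emph{track} of level $j$ is a finite family of disjoint cubes with sides $W_{j-J}$, where the integer $J\ge J_1$ is the \emph{label} of the cube, subject to two rules.
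\begin{itemize}
\item Cubes with different labels touch only at \emph{funnels}. A funnel is a cube of label $J$ which touches exactly two cubes, neither a funnel. One has label $J-1$ and sits at the lowest corner of its lower $x_1$-face. The other has label $J$ and shares its upper $x_1$-face.
\item Cubes which do not touch are at distance at least $1/R$ times the larger side.
\end{itemize}
The other cubes are \emph{ordinary}. A \emph{station} is an ordinary cube, together with the funnel of the same label adjacent to it if there is one.

Let $\mathcal A_N$ be the set of integers in $[0,N)$ whose base $b$ digits are all at most $b/4$. Let $\mathcal A$ consist of the multiples $a$ of $40$ with $a,a+30\in\mathcal A_q$, so that $|\mathcal A|\approx q$. Fix $\sqrt p$ nonzero elements of $\mathcal A$. Their ordered pairs $(a,a')$ are the $p$ \emph{colours}.

Divide an ordinary cube of side $W_r$ into cubes of side $W_{r+1}$, indexed from its lowest corner. Its \emph{service part} is $\grid(\mathcal A)$. Its \emph{lane} of colour $(a,a')$ consists of the lines
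$$(*,\,a+10,\,a'+10),\qquad(a+20,\,*,\,a'+20),\qquad(a'+30,\,a+30,\,*),$$
and the shortest segments joining the first line to the other two. The \emph{link} of this colour joins the lane to the service part along
$$(a+10,a+10,a'+10)\to(a+10,a,a'+10)\to(a+10,a,a').$$

In a funnel of side $W_r$ we use cubes of side $h'=W_{r+2}$, and put $h=W_{r+1}$. The service part is the row along the $x_1$-edge through the lowest corner. Choose nonzero $\xi_a,\xi'_a\in\mathcal A$, both strictly decreasing in $a$, with every $\xi_a$ smaller than every $\xi'_{a'}$. With $\alpha=a+10$ and $\alpha'=a'+10$, the lane consists of the cubes whose lowest corners lie on
$$(0,h'\alpha,h'\alpha')\to(h\xi_a,h'\alpha,h'\alpha')\to(h\xi_a,h\alpha,h'\alpha')\to(h\xi'_{a'},h\alpha,h'\alpha')\to(h\xi'_{a'},h\alpha,h\alpha'),$$
continued in the $x_1$-direction to the opposite face.

The \emph{filling} $[Q]$ of a cube $Q$ of side $W_r$ is $Q$ itself if $r\ge0$. If $r<0$, it is the union of the fillings of the subcubes of side $W_{r+1}$ indexed by $\grid(\mathcal A_q)$. It is connected and contains the three edges through the lowest corner.

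\begin{lemma}\label{lanes}
The lanes of one colour in a track of level $j$ form a track of level $j+1$. Its stations inside a given station, called substations, are connected, and adjacent stations have adjacent substations. All iterated substations of a station of label $J$ have label $J$ or $J-1$.

Each lane cube is at distance at least $C_b^{-1}$ times its side from the service parts, and from the lanes and links of other colours. The lane, link and service cubes in $Q$ are plain in $Q$, and their fillings lie in $[Q]$.
\end{lemma}

\pf In ordinary cubes of one size, all the lines lie on the lattice graph $10\mathbb Z^3$. Their residues modulo $40$ show that a lane meets neither the service part nor a lane or link of another colour. In a funnel, the ordering of the $\xi_a$ and $\xi'_{a'}$ makes the turning lanes nested in each plane. At both ends they continue the $x_1$-lines of the adjacent cubes. This gives the connectedness and the separation.

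The new funnels are the first lane cubes after the old funnels, and the rules for tracks are inherited. The substations inside an old funnel contain no funnel, so a label drops at most once. Finally, two coordinates of every line have only digits at most $b/4$, and give indices in $\mathcal A_q$ at each subdivision. This proves the last assertion. \eop

Put $P_i=R^{2J_i}$, and let $i_*$ be the largest index with $P_{i_*}\le\ell$. In the next lemma, ``free'' means $k'$-free in $U$, and ``own corridors'' are those of type $(0,\iota)$ and stage at most $i_*$.

\begin{lemma}\label{root}
There is a track of level $0$ in $U$, the root track, with these properties.

{\rm(i)} Its cubes are free if the own corridors are disregarded. A cube of label $J$ has distance at least $R^J$ from the complement of the own corridors.

{\rm(ii)} The sum of $\lambda^{-J}|Q|$ over its cubes $Q$ is at most $\frac\varepsilon2\#U$.

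{\rm(iii)} Each pair of free cells is assigned a path of adjacent stations. Its labels first do not decrease and then do not increase. Its ends have label $J_1$ and lie within $2P_1$ of the two cells. If the paths are weighted by a demand, the weight through a station of label $J$, counted with multiplicity, is at most $\frac1{100}\lambda^{-A(J-1)/2}$.
\end{lemma}

\pf For $i\le i_*$, take the own axis of stage $i$ inside all free cubes of side $P_i$, with label $J_i$. By Lemma \ref{free}, it is connected within each free cube of side $P_{i+1}$, and within $U$ if $i=i_*$.

For $i<i_*$ we join stage $i$ to stage $i+1$ once in every free cube of side $P_{i+1}$. Put $\rho=R^{J_{i+1}}=P_i^2$. Start from the $x_2$-line of the axis of stage $i+1$, far from its other two lines. Moving in the direction $-x_1$, attach three cubes of each label $J_{i+1},J_{i+1}-1,\dots,J_i+1$, aligned along their lowest $x_1$-edge. This chain has length less than $4\rho$.

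Along the same edge, take the row of cubes of side $P_i$ which starts between $P_i$ and $2P_i$ beyond the chain and ends with the first cube outside the corridor of stage $i+1$. The last cube is free. Add the axis of stage $i$ inside this row. Prolong the chain to the row by cubes of label $J_i$, and join it to the axis within the first cube of the row, using Lemma \ref{free}(i) with the own corridors disregarded.

The result is a track. The chain and the joining cubes lie within $5\rho$ of the axis, while the corridor extends to distance $10\rho$. Other corridors are avoided because those of equal width are far away, and at all other widths two digit entries are $0$ or $1$. This proves (i).

The cubes of the axis of stage $i$, and of its junctions with stage $i-1$, lie in the corridor of stage $i$ and have labels at most $J_i$. In a free cube of side $P_i$ they contribute at most $1323\lambda^{-J_i}P_i^2\le P_i^{2.4}$ to the sum in (ii). That cube has at least $P_i^{2.9}$ free cells, so (ii) holds for large $J_1$.

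For (iii), ascend through the junctions of the nested cubes containing the first cell, cross stage $i_*$, and descend to the second cell. A station of label $J$ carries at most $2MP_{i+1}^3$ if $J_i\le J<J_{i+1}$ with $i<i_*$, and at most $2M\ell^{20}$ if $J=J_{i_*}$. Since $\ell<P_{i_*+1}$ and $R\le\lambda^{-4}$, both are at most $2M\lambda^{-640J}$. \eop

From now on freeness is understood in the unit cubes. A station of level $j$ and label $J$ is \emph{real} if $J\le2j+3$, and \emph{virtual} otherwise. It is \emph{light} if $j\ge AJ$, and \emph{heavy} otherwise. Light stations are real, and substations inherit both properties. The \emph{store} of a real station consists of the $(j+1)$-free cells of level $j$ in the filled service part of its ordinary cube. Its \emph{capacity} $\mu$ is $\lambda^j$ times their number. With $r=j-J$, the choice $D=2A$ gives
\begin{equation}\label{room}
W_{r+3}\ge b^J\lambda^j\qquad\text{for }0\le j\le A(J+1).
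\end{equation}

For such $j$ and a given colour, we use three kinds of sets for transfers of level $j$.
\begin{itemize}
\item The \emph{supply set} of a real station consists of the service part of its ordinary cube, and the service parts of the cubes of its link and lane. Link cubes count as ordinary. Here $k'=j+1$.
\item Its \emph{collection set} consists of the service part of its ordinary cube, its link, and the lanes in it and in the adjacent stations. Here $k'=j$.
\item The \emph{spreading set} of a cube of side $R^{j+1}$ consists of its subcubes of side $R^j$ indexed by $\grid(\mathcal A_R)$. Here $k'=j$. It is used only in or next to virtual stations.
\end{itemize}
In each case we take the fillings, and divide them into their $k'$-free subcubes of side $\min\{W_{r+3},1\}$ in the first two cases, and of side $1$ in the third. The resulting family $U'$ is connected.

\begin{lemma}\label{cap}
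Let $j\le A(J+1)$. For a real station and its substations of one colour, with capacities $\mu$ and $\mu'$,
\begin{equation}\label{capa}
\mu\ge\lambda^j,\qquad \sum\mu'\le\frac\mu{100},\qquad \mu\le C_b\mu',\qquad \lambda^j\,\#U'\le C_b\mu ,
\end{equation}
where $U'$ is its supply or collection set.

For $j\le j_0$, all three kinds of sets have at most $C$ cells. For $j>j_0$ they are regions, whose cubes have side $\ell'\lambda^j$ with $\ell'\le\lambda^{-J}<\ell$.
\end{lemma}

\pf Both $\grid(\mathcal A)$ and $\grid(\mathcal A_q)$ contain $\approx q^2W_r/W_{r+1}$ subcubes. A lane in an ordinary cube contains $\approx W_r/W_{r+1}$ of them, and a lane in a funnel has smaller filled volume. A capacity is $\lambda^{-2j}$ times a volume. So Lemma \ref{free}(ii) bounds $\sum\mu'/\mu$ by an absolute multiple of $\lambda^{-2}q^{-2}=b^{-2}$. The rest of \eqref{capa} follows from the same lemma and \eqref{room}.

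For $j\le j_0$, real stations have bounded labels. Let $j>j_0$. If the cubes of $U'$ have side $1$, then $j\le J$ and $\ell'=\lambda^{-j}$, and $U'$ has at most $C_bR^{3j}\lambda^{-3j}\le C_b\ell'^{15}$ cells. Otherwise $b^{j/A-1}\le\ell'\le\lambda^{-J}$, and $U'$ has at most $C_b\ell'^3$ cells. Both numbers are at most $\ell'^{20}$ if $j_0$ is large. \eop

Accordingly, transfers on these sets are direct for $j\le j_0$, and are supplied by the induction hypothesis for $j>j_0$.

\subsection*{Sessions}

A \emph{session} of level $j$ has a track and a finite family of weighted paths, whose labels first do not decrease and then do not increase. By Lemmas \ref{lanes} and \ref{root}, the weight through a station of label $J$ will be at most $\frac1{100}\lambda^{-AJ/2}p^{-j}$. In particular,
\begin{equation}\label{light}
\text{the weight through a light station is at most }\lambda^j/100\le\mu/100 .
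\end{equation}

Each portion of mass in the track either \emph{belongs} to a real station or is \emph{abandoned}. The mass belonging to a station is its \emph{account}. Some real stations are \emph{primed}: they start with an account in $[\mu/4,\mu/2]$, lying in the store. The others start with nothing. For $j\le AJ_1$, paths begin and end at label $J_1$. For $j>AJ_1$, they begin at primed light stations and end at light stations.

The root session has the track and paths of Lemma \ref{root}, with weights reduced by the waste of the source nodes. All its stations are virtual.

A session consists of $p$ successive rounds, one for each colour. Each round treats the fraction $1/p$ of every path. A real station is \emph{rich} in a round if its account at the start of the round is at least $\mu/10$, and \emph{poor} otherwise. The heavy stations of a path are consecutive. If there are any, then together with the light station before them and the one after them, when these exist, they form the \emph{middle part} of the path. A round has five steps.

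\begin{enumerate}
\item[1.] \emph{Advance.} If $j=AJ_1$, the source node of each path sends the weight to a node in the store of the first station, to which it then belongs. Each path is advanced to the start of its middle part, or to its end if it has none. A rich station passes the weight on by declaring that this much mass in its store now belongs to the next station. A path that reaches a poor light station before its end is \emph{stopped} there.

\item[2.] \emph{Prime.} Each rich station on a surviving middle part primes all its substations. It uses a transfer on its supply set, demanding $\lambda^{j+1}/2$ for each cell of their stores. The deliveries are then passed to nodes in these finer cells.

\item[3.] \emph{Descend.} Lift each surviving middle part to the substations, by a simple path within each station visited, beginning and ending in ordinary cubes. Run the session of level $j+1$ for these paths, if there are any.

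\item[4.] \emph{Collect.} The mass of the substations of a real station now belongs to that station. It is transferred on the collection set, with a demand uniform over the store. All other mass left by step 3 is abandoned. In each cube of side $R^{j+1}$ containing some of it, it is transferred with a demand uniform over the free cells of the spreading set.

\item[5.] \emph{Advance.} Paths that completed their middle part are advanced as in step 1. If $j=AJ_1$, a rich last station sends the weight from its store to the target node, and a poor one stops the path.
\end{enumerate}

Within a step, transfers are grouped in an absolutely bounded number of successive windows. This can be done so that simultaneous sets are at distance at least $C_b^{-1}$ times the side of their cubes, because a cube of a track touches at most $26$ others. We choose $C_0$ so that a session has at most $I$ windows. The transfers in window number $\iota'$ get type $(j,\iota')$.

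A station on a middle part is heavy or adjacent to a heavy one, so it satisfies $j\le A(J+1)$. Thus Lemma \ref{cap} applies, and the recursion is finite.

\begin{lemma}\label{session}
All these steps can be carried out. No path is stopped at a primed station, and the total weight stopped at a real station is at most $\mu$. At the end of a session of level $j$, its mass lies in cells of level $j$, at most $4I\lambda^j$ in each. For the root session the bound is $2$.
\end{lemma}

\pf We argue by induction from the deepest sessions upwards. A path stopped in a substation counts as stopped in the station.

\emph{Accounts.} Transfers do not change accounts, because dust keeps its owner. A path passing through a station adds and removes the same weight. An account therefore changes only through stopped paths and, for $j>AJ_1$, through paths that begin or end there. By \eqref{light}, a primed station stays rich.

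A rich station stops nothing, because its substations are primed. A poor one stops at most $\mu/100+\sum\mu'\le\mu/50$ in a round. The account of an unprimed station does not decrease from round to round, so it stops less than $\mu$ in total.

\emph{Supply.} The unusable part of an account consists of dust, waste, and mass acquired in steps 1 and 5. By (T1), \eqref{capa} and \eqref{light}, it is at most $C_b\varepsilon\mu+\mu/100\le\mu/50$ for small $\varepsilon$. A rich station thus has at least $\mu/10-\mu/50$ available in its store, and needs at most $\mu/50$ in a round. The loss in step 2 is at most $C_b\varepsilon\mu'\le\mu'/4$, so the substations are indeed primed.

\emph{Location.} Mass changes owner in steps 1 and 5 only while it lies in the store of the giver. So the mass of a real station lies in the filling of that station or of an adjacent one. The collection set therefore contains all mass of the substations. By (T2), this mass lies within $j$-free cells.

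Abandoned mass lies in lanes in or next to virtual stations. These lane cubes have side at least $R^{j+1}$, so spreading does not leave them. Before the spreading, the abandoned mass in a cube $Q$ of side $R^{j+1}$ lies in $[Q]$: it either comes from a real substation, or was spread at level $j+1$. Thus it is contained in the spreading set, and afterwards it lies in the fillings of cubes of side $R^j$.

\emph{Size.} Step 3 leaves at most $4I\lambda^{j+1}\lambda^{-3}=M\lambda^j$ in a cell of level $j$, so all demands are admissible. By \eqref{capa}, a collection adds at most $\lambda^j$ to each store cell. The spreading set has $\approx R^2/q^2=q^4$ times as many free cells as $[Q]$, and $Mq^{-4}\to0$ as $b\to\infty$. So spreading delivers at most $\lambda^j$ per cell, and it reaches each cell in at most one round.

Each of the $I$ windows leaves at most $2\lambda^j$ dust per cell. The total per cell is therefore at most $(p+3+2I)\lambda^j\le4I\lambda^j$. In the root session there is only direct spreading, which gives $1+\varepsilon\le2$. \eop

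{\it\bfseries Proof of Proposition \ref{transfer}.} The transfer consists of the source nodes, the root session and the target nodes.

\emph{Proof of} (T1). The dust is the waste of the source and target nodes, at most $\frac\varepsilon2\#U$, plus an amount equal to the total stopped weight. Every stop occurs in a real substation of a virtual station. Within a root cube of label $J$, these substations are disjoint and have level $j\le J/2$. Their capacities are thus at most $\lambda^{-J}$ times their volumes. Lemmas \ref{session} and \ref{root}(ii) now give (T1).

\emph{Proof of} (T2). Every node of a session lies in a unit cube that is plain in a root cube, and it avoids all holes inside this unit cube. Corridors of level at most $1$ have width larger than $1$. So (T2) follows from Lemma \ref{root}(i).

\emph{Proof of} (T3). Use the same timetable for all sessions of one level, whether or not each slot is occupied. Let $T_*s^2$ be the length allotted to a general transfer, and $T_j\lambda^{2j}$ that allotted to a session. It suffices to have $T_*\ge T_0+C_b$, where
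$$T_j=C_b\big(1+T_*\mathbf 1_{j>j_0}\big)+p\lambda^2T_{j+1}.$$
Since $p\lambda^2=\lambda^{1/2}$, the bounded solution satisfies $T_0\le2C_b(1+\lambda^{j_0/2}T_*)$. So a suitable $T_*$ exists if $j_0$ is large.

Every packet that does not belong to an inner transfer of level $j>j_0$ joins nodes whose levels differ by at most $AJ_1$. These nodes are a bounded number of cells and of diffusion times apart. All mass left by a session of level $j+1$, including its waste, is received at level $j$ in step 4. Packets of inner transfers satisfy the same bounds by induction. This proves (T3).

\emph{Proof of} (T4). A node produced in step 2 or 4 for a station of label $J$ has level at most $3AJ$. Indeed, $j+1\le2AJ$, and the labels $J'$ of an inner transfer satisfy $R^{2J'}\le\lambda^{-J}$, so that $J'\le J/6$. The remaining nodes have level $0$ or $AJ_1$, and (T4) is vacuous when $B'$ is one of them.

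So let $B'$ be produced for a station of label $J$ in a session $\omega_j$, with ancestors $\omega_0,\dots,\omega_{j-1}$. It lies in nested cubes $Q_0\supset\dots\supset Q_j$ of their tracks, with labels at least $J-1$. By \eqref{room}, $Q_l$ has side at least $b^J\lambda^l$.

Let the \emph{life} of a session start with the step 2 that precedes it; the life of $\omega_0$ is the whole transfer. Let $l\le j$ be the largest index such that $B$ falls in the life of $\omega_l$. Then $\sigma\le C\lambda^l$.

Suppose $l<j$. Then $B$ precedes the priming of $\omega_{l+1}$. There are the following possibilities.
\begin{itemize}
\item $B$ lies in a service part of the track of $\omega_l$, or in a lane or link of an earlier colour.
\item $B$ lies in a supply set used to prime $\omega_l$. Next to the track of $\omega_l$, such a set consists of service parts only.
\item $l=0$, and $B$ is a source node.
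\end{itemize}
By Lemmas \ref{lanes} and \ref{root}(i), in each case $\dist(x_B,Q_{l+1})\ge C^{-1}b^J\lambda^l$. Since $\sigma/s_{B'}\le C\lambda^{-3AJ}$, this is (T4) with $\gamma=1/(3AD)$.

Suppose $l=j$. Then $\sigma\le Cs_{B'}$ unless $B'$ is produced inside an inner transfer, of type $(j,\iota')$, for a station of some label $J'$. In that case $\sigma/s_{B'}\le C\lambda^{-3AJ'}$. If $B$ belongs to the same inner transfer, the induction hypothesis applies, with the same constants. If $B$ belongs to a simultaneous transfer, the distance is at least $C^{-1}R^{J'}\lambda^j$ by the choice of windows.

Otherwise $B$ lies outside the corridors used by this inner transfer. For the other transfers of $\omega_j$ and of its descendants, this is (T2). For the priming of $\omega_j$ it is also (T2), since there $k'=j$. Store cells are free by definition. Lemma \ref{root}(i), applied to the inner transfer, again gives the distance $C^{-1}R^{J'}\lambda^j$. This proves (T4). \eop

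\begin{lemma}\label{pot}
Define $\beta>0$ by $b^{3-\beta}=b^3-1$. Suppose a region $U$ of level $k$ consists of at most $\lambda^{-4}$ cubes. Then the nodes of the transfer contribute at most $C(1+\dist(x,U)/\lambda^k)^{-\beta}$ to $V(x,t)$.
\end{lemma}

\pf By (T3) and (T4), each cell carries at most $C$ nodes. Since they avoid the holes, a ball of radius $r\ge\lambda^l$ contains at most $C(r/\lambda^l)^{3-\beta}$ nodes of level $l$. Let $d_l\lambda^l$ be the distance from $z$ to the nearest node of level $l$ with $t_B\le t$. Summation over dyadic shells shows that level $l$ contributes at most $C(1+d_l)^{-\beta}$.

Let $l<l'$, and consider the two nearest nodes. If the coarser one is earlier, (T4) gives $1+d_l+d_{l'}\ge C^{-1}\lambda^{-\gamma(l'-l)}$. If it is later, the empty interval before its slot gives $d_{l'}\ge\lambda^{l-l'}$, so the same inequality holds.

Let $l_0$ minimize $d_l$. Then $1+d_l\ge C^{-1}\lambda^{-\gamma|l-l_0|}$ for all $l$, and the sum over the levels is bounded. The decay follows from $d_l\ge\dist(x,U)/\lambda^l$. \eop

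\begin{proposition}\label{exist}
There exists a scheme.
\end{proposition}

\pf Let $Q_0,Q_1,\dots$ be consecutive adjacent cubes with an edge on the $x_1$-axis, where $Q_i$ has side $b^{2D+i}\lambda^i$. Let $\mu_i$ be $\lambda^i$ times the number of $i$-free cells of level $i$ in $Q_i$. By Lemma \ref{free}, $\mu_{i+1}\approx b^3\lambda\mu_i$, so $\mu_{i+1}\le\mu_i/2$.

We arrange that at step $i$ each of these cells of $Q_i$ has at most $\lambda^i$ available, with total at least $\mu_i/2$. For $i=0$ this is the initial mass.

At step $i$, apply Proposition \ref{transfer} with $k=k'=i$. The region consists of $Q_{i+1}$ and the $i$-free subcubes of $Q_i$ of the same size. Demand $\lambda^{i+1}$ for each $(i+1)$-free cell of level $i+1$ in $Q_{i+1}$. The dust is at most $C_b\varepsilon\mu_{i+1}\le\mu_{i+1}/2$, so step $i+1$ can follow immediately.

Dust and unused mass are never received. This is consistent with (S2), since the remaining time is at most $C\lambda^{2i}$. Each step has an active source node if $L$ is large. So (S1)--(S4) hold.

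Finally, for any $x$, the inequality $\dist(x,Q_i\cup Q_{i+1})\ge C^{-1}b^i\lambda^i$ fails for at most $C$ indices $i$. Lemma \ref{pot} gives $V\le C+C\sum_ib^{-\beta i}$, which is (S5). \eop

\section{Classical Solution and Finite-Time Blow-up}

In this section the letters $C$, $\theta$ and $\rho$ are used afresh.

\begin{proposition}\label{real}
For every scheme there are smooth $N\ge0$ and $F$ on $\mathbb R^3\times[0,T)$ with $N_t=\Delta N-\nabla\cdot F$, such that $N(\cdot,0)$ is supported within distance $s_B$ of the first nodes, and
\begin{equation}\label{env}
N(x,t)\le C\sum_{0\le t-t_B\le Cs_B^2}s_B^{-2}e^{-|x-x_B|/(Cs_B)} .
\end{equation}
Moreover $F=\sum F_B$, summed over the active nodes outside the first slot. The $F_B$ have disjoint compact supports, within distance $Cs_B$ of $x_B$ and in the second half of the slot. With $v(t)=\int_0^tG_{t-t'}*N(t')\,dt'$, we have
\begin{equation}\label{flux}
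|F_B|\le Cs_B^{-3},\qquad N\ge C^{-1}s_B^{-2},\qquad|\nabla v|\ge C^{-1}s_B^{-1}\qquad\text{on }{\rm supp}\,F_B .
\end{equation}
The bound on $N$ also holds at $(x_B,t_B+s_B^2/2)$. The constant $C$ depends only on $L$.
\end{proposition}

\pf We proceed slot by slot. Each packet of mass $m'$ sent by an active node $B$ will be given a density of that mass, bounded by $Cm's_B^{-3}e^{-|x-x_B|/s_B}$. For the waste we require that its integral against $e^{|x-x_B|/s_B}$ be at most $10m'$. The other densities will be supported in $|x-x_B|\le s_B$.

Packets from the first slot start at $t=0$ as multiples of a fixed rescaled bump. Each density evolves by the heat equation until it reaches an active node. Inactive nodes do nothing.

\emph{Step 1: bounds independent of later choices.} An inactive node sends everything as waste, so scales at least double along a chain of such nodes. Hence mass passing an inactive node $B$ was emitted within distance $Cs_B$ of $z_B$. By the middle of the slot it has diffused for a time at least $s_B^2/2$. Together with the bound in Step 3 for the time when a node operates, this gives \eqref{env}. Consequently $v\le CV\le C$.

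Now fix an active node, and rescale so that its slot is $[0,1]$ and $x_B=0$. For $t\in[\frac14,1]$, only nodes of scale at least $C^{-1}$ occur in \eqref{env}. So (S5) gives
\begin{equation}\label{log}
N\le C,\qquad\int_{\mathbb R^3}\frac{N(x,t)}{(1+|x|)^3}\,dx\le C .
\end{equation}

Let $\rho$ be the sum of the incoming densities. Incoming waste of active nodes was emitted at scale at most $\frac12$, so $\int e^{2|x|}\rho\,dx\le C$. The mass of $\rho$ lies in $[1/L,L]$. Until the node operates, we therefore have
\begin{equation}\label{rho}
C^{-1}e^{-|x|^2}\le\rho(x,t)\le Ce^{-2|x|}\qquad\text{for }\tfrac12\le t\le1 .
\end{equation}
Choose an integer $H=H(L)$ so large that $\int_{|x|>H}2\rho e^{|x|}dx\le\frac1{4L}$. Since $(1+|x|)^{-3}$ is not integrable, \eqref{log} also lets us require that $N\le\frac12\rho(0,t)$ somewhere in $|x|\le H/2$. Then $|\nabla N|\ge C^{-1}$ somewhere in this ball. Put $Q=(-H,H)^3$.

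By (S5), the nodes of this slot can be divided into at most $C$ classes, with mutual distances at least $30H$ within a class. Divide $[\frac12,1]$ into equal intervals, and treat one class in each, starting at its midpoint $t_0$. No operation takes place in the first half of the interval. So at $t_0$, and afterwards for the free evolution, all derivatives of $N$ and $v$ are bounded in terms of $L$.

\emph{Step 2: making $\nabla v$ nonzero on most of $Q$.} Let $\tau>0$ be small. Put $\eta=e^{-5H^2/\tau}$, and choose $\theta\in[\eta^4/2,\eta^4]$ with $1/\theta$ an integer.

We have $\nabla N=\partial_t\nabla v-\Delta\nabla v$. Replacing the right side by difference quotients with steps $\tau$ in time and $\sqrt\tau$ in space makes an error $O(\tau)$. Hence there are $t_1\in\{t_0,t_0+\tau\}$ and $|y|\le\frac34H$ with $|\nabla v(y,t_1)|\ge\tau/C$. Let $\chi$ be a mollifier of radius $\tau^5$ centred at $y$, and put
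$$\psi=e^{-1/\tau}\sum_{1\le|\alpha|\le2}\xi_\alpha\partial^\alpha\chi,\qquad\xi_\alpha\in[-1,1].$$

During $[t_1,t_1+\theta^3]$ we add $\vartheta(t)\psi(x)$ to $\rho$, where $\vartheta$ rises smoothly from $0$ to $1$. At the end we let the added term pass smoothly into its free evolution, by cutting off its source $(\partial_t-\Delta)(\vartheta\psi)$ in an arbitrarily short time. This source is the divergence of a field supported in ${\rm supp}\,\chi$, where $|\nabla v|\ge\tau/(2C)$. The new density $\tilde\rho$ satisfies $\rho/2\le\tilde\rho\le2\rho$.

At $t_2=t_0+2\tau$, the resulting change in $\nabla v$ is $t_*\nabla G_{t_*}*\psi+O(\theta^{3/2})$, where $t_*=t_2-t_1$. The Hermite polynomials of degrees two and three have no common zero. So for each unit vector $e$,
$$|\partial_e^2G_{t_*}|+|\partial_e^3G_{t_*}|\ge C^{-1}G_{t_*},$$
and on $Q-y$ this survives the mollification. Hence, for each $x\in Q$, the linear map $\xi\mapsto t_*\nabla G_{t_*}*\psi(x)$ onto $\mathbb R^3$ has singular values at least $\eta$. The perturbations made by the other nodes of the class change $\nabla v$ in $Q$ by $O(e^{-80H^2/\tau})=o(\theta)$, whatever their parameters.

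Divide $Q$ into cubes of side $\theta$, and choose $\xi$ uniformly at random. Since $|D^2v|\le C$, a given cube has probability at most $C(\theta/\eta)^3$ of containing a point where the free gradient plus this linear term has length at most $4\theta$. So for some $\xi$ there are at most $C\eta^{-3}=o(1/\theta)$ such bad cubes. On all other cubes, $|\nabla v(\cdot,t_2)|\ge3\theta$.

Some layer of cubes perpendicular to the $x_1$-axis contains no bad cube. Let $O$ be the interior of the union of this layer and of all rows parallel to the $x_1$-axis without bad cubes. Then $O$ is connected, and $|Q\setminus O|\to0$ as $\tau\to0$. We now fix $\tau=\tau(L)$ small. Only finitely many sets $O$ can occur.

\emph{Step 3: gathering.} For each possible $O$, fix $\zeta,\phi\in C_c^\infty(O)$ with values in $[0,1)$. We take $\phi$ supported in $|x|<1$ with $\int\phi=1$. We take $\zeta$ so close to $1$ in measure that \eqref{rho} implies $\int(1-\zeta)\tilde\rho e^{|x|}dx\le\frac1{2L}$. During $[t_2,t_2+\theta^3]$, replace $\tilde\rho$ by
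$$\tilde\rho+\vartheta(t)\Big(-\zeta\tilde\rho+\phi\int\zeta\tilde\rho\,dx\Big),$$
and then cut off the source as before. This density is at least $C^{-1}$ on $Q$. It is at most $Ce^{-|x|}$, with a constant that comes only from the upper bound in \eqref{rho}, as required in Step 1.

Its source is bounded, has mean zero, and is supported in a fixed compact subset of $O$. Lemma \ref{bog} therefore supplies a bounded flux. During this operation $\nabla v$ changes by $O(\theta^{3/2})$, so $|\nabla v|\ge\theta$ on $O$. This proves \eqref{flux}.

Finally, give each outgoing packet of mass $m'$, other than the waste, the density $m'\phi$, and give the remainder to the waste. Since the waste has mass at least $1/L$, the remainder is nonnegative and satisfies the required pointwise and moment bounds. This completes the induction. \eop

{\it\bfseries Proof of Theorem \ref{thm}.} Take the scheme of Proposition \ref{exist}, scale it by a small factor $s_0$, and translate it so that its nodes converge to $x_0$. Let $N,F,v$ be given by Proposition \ref{real}, and let $\kappa>0$ be small. Below, $C$ is independent of $s_0$ and $\kappa$.

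We have $T\le Cs_0^2$, and all nodes are within $Cs_0$ of $x_0$. Fix a ball $B_*\Subset\Omega$ centred at $x_0$. Outside $B_*$, the functions $N$ and $v$ and their derivatives are bounded.

\emph{The density and the fluid.} We first solve
\begin{equation}\label{open}
n_t+u\cdot\nabla n=\Delta n-\kappa\nabla\cdot F,\qquad\partial_\nu n=0,\qquad n_0=\kappa\big(N(\cdot,0)+1\big),
\end{equation}
together with the Stokes equations of \eqref{1-1}. Since $F$ is smooth for $t<T$, the usual contraction argument gives a classical solution, which continues on $[0,T)$ as long as $u$ is bounded. Consider an interval on which $|u|\le1$, and write $n=\kappa(N+h)$. Then
$$h_t-\Delta h=-\nabla\cdot(uh+uN),\qquad\partial_\nu h=-\partial_\nu N,\qquad h(\cdot,0)=1 .$$
Put $\delta_B=s_B+|z-z_B|$. Iterating Duhamel's formula, and using Lemma \ref{neu} and \eqref{env}, we get
\begin{equation}\label{h}
|h|\le C+C\int_0^t(t-t')^{-1/2}G_{C(t-t')}*N(t')\,dt'\le C+C\sum_{t_B\le t}s_B^3\delta_B^{-4}.
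\end{equation}

In the last three quarters of a slot of scale $s$, every $\delta_B$ in this sum is at least $s/2$. So $|h|\le C/s$ there, by (S5). For small $s_0$, \eqref{flux} now gives
\begin{equation}\label{nlow}
n\ge\kappa C_1^{-1}s_B^{-2}\qquad\text{on }{\rm supp}\,F_B\text{ and at }(x_B,t_B+s_B^2/2).
\end{equation}
Outside ${\rm supp}\,F$, equation \eqref{open} is homogeneous. Hence $n>0$ by the maximum principle.

Let $u_1$ be the Stokes flow in $\mathbb R^3$ with force $\mathbf 1_{B_*}n\nabla\varphi$. Lemma \ref{sto}, \eqref{env} and \eqref{h} give, in $\Omega$,
$$|u_1|\le C\kappa\Big(1+\sum_{t_B\le t}s_B^3\big(\delta_B^{-3}+\delta_B^{-2}\big)\Big)\le C\kappa .$$
Take a cutoff $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $\overline{B_*}$, with $\nabla\zeta$ supported in an annulus. Since $\|n\|_{L^1}\le C\kappa$, the velocity $u_1$, its pressure, $\partial_tu_1$ and their spatial derivatives are $O(\kappa)$ on this annulus. Hence $u-\zeta u_1+\mathcal B(\nabla\zeta\cdot u_1)$ solves the Stokes system in $\Omega$ with a force bounded by $C\kappa$. Lemma \ref{sto} yields $|u|\le C\kappa\le\frac12$. So the solution exists on $[0,T)$, with all these bounds.

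\emph{The oxygen.} Let $c$ solve the second equation of \eqref{1-1}, and write $c=c_0(1-\kappa w)$. Then $0\le1-\kappa w\le1$ and
$$w_t+u\cdot\nabla w-\Delta w=(N+h)(1-\kappa w).$$
The heat potential of $N$ is at most $C$. By the first inequality in \eqref{h}, that of $|h|$ is at most $C\sqrt T\le Cs_0$. Duhamel's formula and Lemma \ref{neu} give first $0\le w\le C$, and then
$$|w-v|\le C(\kappa+s_0).$$
In particular, $c\ge c_0/2$.

In the last two thirds of a slot of scale $s$, we have $N\le Cs^{-2}$ by \eqref{log}, and $|h|+|\nabla v|\le C/s$. Therefore
$$|(\partial_t+u\cdot\nabla-\Delta)(w-v)|\le C(\kappa+s_0)s^{-2}.$$
The interior gradient estimate at scale $s$ gives $|\nabla(w-v)|\le C(\kappa+s_0)/s_B$ on ${\rm supp}\,F_B$. For small $\kappa$ and $s_0$, \eqref{flux} implies
\begin{equation}\label{clow}
|\nabla c|\ge C^{-1}c_0\kappa s_B^{-1}\qquad\text{on }{\rm supp}\,F_B .
\end{equation}

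\emph{The sensitivity.} On ${\rm supp}\,F_B$ put
$$S_B(x,t)=\frac{\kappa F_B\otimes\nabla c}{n|\nabla c|^2},$$
and extend it by zero. By \eqref{flux}, \eqref{nlow} and \eqref{clow}, these matrices are smooth, have disjoint supports, and satisfy $|S_B|\le C/(c_0\kappa)$. Let $\Theta$ be smooth with values in $[0,1]$, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Define
$$S(x,t,\sigma)=\sum_BS_B(x,t)\,\Theta\big(C_1s_B^2\sigma/\kappa\big).$$
Since $s_B\to0$, only finitely many terms are nonzero when $\sigma$ is bounded. So $S$ is bounded and smooth on $\overline\Omega\times[0,\infty)^2$, also across $t=T$.

By \eqref{nlow}, $nS(x,t,n)\nabla c=\kappa F$. Hence $(n,c,u,\pi)$ solves \eqref{1-1} on $[0,T)$. There are infinitely many active nodes, so \eqref{nlow} also shows that $n$ is unbounded near $(x_0,T)$.

Finally, outside any neighbourhood of $x_0$, the numbers $\delta_B$ are bounded below. There $n$ is bounded, by \eqref{env}, \eqref{h} and (S5). With $s_0$ fixed, we may take $\kappa$, and hence $n_0$, as small as we wish. \eop

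\end{document}
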